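\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The phase transition for Erd\H os-Ko-Rado sets on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0ex
\parskip1ex
\maketitle

\begin{abstract}
A family of $k$-subsets of the cycle $C_n$ is $C_n$-intersecting if any two members share a vertex or are joined by an edge. Bohman, Frieze, Ruszink\'o and Thoma observed that such a family can contain almost all $k$-subsets once $k/n$ is large enough, and the ratio at which this starts has been an open problem since 2001. We show that it is $1/4$. For $n\ge 4k$ a $C_n$-intersecting family contains at most half of the $k$-subsets, whereas for $k\ge n/4+2n/\ln n$ it can contain almost all of them. For the $r$-th power of the cycle the ratio is $1/(2r+2)$. Below the transition we use a variant of the cycle method to prove an upper bound that for $C_n$ is asymptotically within six percent of the conjectured maximum. We also show that the conjectured extremal family is locally optimal up to the transition.
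\end{abstract}

\section{Introduction}

Throughout, $r$, $k$ and $n$ are positive integers with $k\le n$. We write $[a,b]$ for the set of integers from $a$ to $b$ and also for its image in $\Z_n$. The \emph{neighborhood} of $A\subseteq\Z_n$ is $N(A):=A+[-r,r]$. Two subsets $A$ and $B$ are \emph{far} if $A\cap N(B)=\emptyset$, or equivalently $B\cap N(A)=\emptyset$. Let $\Gamma_r(n,k)$ be the graph on the $k$-subsets of $\Z_n$ in which far sets are adjacent, and let $\alpha_r(n,k)$ be its independence number. Allowing $r=0$ would give the Kneser graph and the problem of Erd\H os, Ko and Rado \cite{EKR}.

The independent sets of $\Gamma_r(n,k)$ are the $G$-intersecting families of Bohman, Frieze, Ruszink\'o and Thoma \cite{BFRT}, where $G$ is the $r$-th power of the cycle $C_n$. For the cycle itself these authors found two kinds of behavior. If $k$ is at most a constant times $n^{1/4}$, then
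\begin{align}\label{small}
\alpha_1(n,k)=\binom nk-\binom{n-2}k+\binom{n-4}{k-2},
\end{align}
and if $k\ge0.32n$, then
\begin{align}\label{large}
\alpha_1(n,k)=(1-o(1))\binom nk.
\end{align}
They conjectured that there is a constant $c$ such that, for every $\varepsilon>0$ and large $n$, \eqref{small} holds for $k\le(c-\varepsilon)n$ and \eqref{large} holds for $k\ge(c+\varepsilon)n$; see also \cite[Conjecture 1]{BM}. Bohman and Martin \cite{BM} extended \eqref{small} to $k$ of order $\sqrt n$. Ellis and Raynaud extended it to $k\le c_0n$ for some absolute constant $c_0>0$, see \cite[Section 4.1]{Ellis}. From the other side, Johnson and Talbot \cite{JT} replaced $0.32$ by any number above $0.266\ldots$, the ratio at which the right hand side of \eqref{small} passes $\frac12\binom nk$. To our knowledge nothing more was known about the location of the transition. Our main result determines it for every $r$.

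\begin{theorem}\label{main1}
Let $r$ be fixed.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item If $k\le\frac n{2r+2}$, then $\alpha_r(n,k)\le\frac12\binom nk$.
\item If $k\ge\frac n{2r+2}+\frac{2n}{\ln n}$, then $\alpha_r(n,k)=(1-o(1))\binom nk$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus the second half of the conjecture is true with $c=\frac14$ and with no smaller constant, and the first half is false for every larger constant. Part (a) is proved in Section \ref{basic} by a permutation of the vertices that moves every vertex to a neighbor. The examples for part (b) are constructed in Section \ref{examples}.

To go below $\frac12$ we use a variant of the cycle method, as does Metsch's work on flags of finite sets \cite{Metsch}. Every vertex $A$ of our graph comes with the flag $A\subseteq N(A)$, and two vertices are adjacent when the small member of each flag misses the large member of the other. The same conditions are part of the general position relation in \cite{Metsch}. Metsch adapts Katona's cycle method \cite{Katona} to them by using only those cyclic orders in which the members of a flag are suitably nested arcs, so that the conditions reduce to the disjointness of arcs. Our flags are tied to the given cycle, and we cannot average over all cyclic orders. Instead we nest the clusters of a set in intervals, and we build the cyclic order from a random partition into such intervals. This is done in Section \ref{cyclic} and gives the following bound.

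\begin{theorem}\label{main2}
For $0\le p\le\frac1{2r+2}$ put
\[
\beta_r(p):=\frac{(1-p)^{r+1}-1+(2r+2)p}{2(1-p)^{r+1}-1+(2r+2)p}.
\]
For fixed $r$ and $n\to\infty$ we have $\alpha_r(n,k)\le(\beta_r(k/n)+o(1))\binom nk$, uniformly for $k\le\frac n{2r+2}$.
\end{theorem}

For the cycle, $\beta_1(p)=(2p+p^2)/(1+2p^2)$. For $0<p\le\frac14$ this is less than $1.06$ times the value $2p-2p^3+p^4$ that \eqref{small} predicts.

The value in \eqref{small} is the size of the \emph{star} $\St_1(n,k)$, where $\St_r(n,k)$ consists of the $k$-subsets $A$ with $[0,r]\subseteq N(A)$. In Section \ref{local} we show that a star cannot be improved by a small change before the transition is reached.

\begin{theorem}\label{main3}
For all $r$ and $\varepsilon>0$ there is $\eta>0$ such that the following holds for large $n$ and $\varepsilon n\le k\le(\frac1{2r+2}-\varepsilon)n$. If $\F$ is an independent set of $\Gamma_r(n,k)$ with $0<|\F\setminus\St_r(n,k)|\le\eta\binom nk$, then $|\F|<|\St_r(n,k)|$.
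\end{theorem}

We do not prove the first half of the conjecture. Whether the exact formula \eqref{small} holds all the way from $c_0n$ to $(\frac14-\varepsilon)n$ is one of the questions left open in Section \ref{open}.

\section{Basic observations}\label{basic}

\begin{notation}\rm
\begin{enumerate}
\item We put $m:=2r+1$, so the ratio in Theorem \ref{main1} is $1/(m+1)$.
\item The \emph{density} of a family of $k$-subsets of an $n$-set is its cardinality divided by $\binom nk$.
\item For $0<p<1$ we put $q:=1-p$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$.
\item A family of subsets of $\Z$ is \emph{close} if any two members $A$ and $B$, equal or not, contain elements $a\in A$ and $b\in B$ with $|a-b|\le r$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{monotone}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item Let $\F$ be a family of $k$-subsets of an $n$-set and $0\le l\le n$. The $l$-subsets that contain, or are contained in, a member of $\F$ have at least the density of $\F$.
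\item The ratio $\alpha_r(n,k)/\binom nk$ is non-decreasing in $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Inclusion defines a biregular bipartite graph between the $k$-subsets and the $l$-subsets. Count the edges that have an end in $\F$.

(b) If two sets are not far, then neither are any two sets containing them. Now use (a).
\end{proof}

The next lemma lets us pass from the cycle to a path. Like the counting argument in \cite[Section 5]{Metsch}, it averages over the subfamilies that live on a smaller ground set.

\begin{lemma}\label{cut}
Let $n\ge(m+1)k$. If $\Gamma_r(n,k)$ has an independent set $\F$ of density $d$, then there is a close family of $k$-subsets of $[1,n-r]$ of density at least $d-2\sqrt{r/n}$.
\end{lemma}
\begin{proof}
For $c\in\Z_n$ let $\F_c$ consist of the members of $\F$ that miss the window $[c+1,c+r]$. The remaining elements of $\Z_n$ form a path, which we identify with $[1,n-r]$. Crossing the window takes more than $r$ steps, so $\F_c$ is close.

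Let $A$ be a uniformly random $k$-subset of $\Z_n$ and let $Y$ be the number of windows that $A$ misses. Then $Y\ge n-rk\ge n/2$. For two disjoint windows the events of being missed have non-positive covariance, because $\binom{n-2r}k/\binom{n-r}k\le\binom{n-r}k/\binom nk$. Every window meets fewer than $2r$ windows, so the variance of $Y$ is at most $2r\E Y$. Therefore the average density of the families $\F_c$ is
\[
\frac{\E(Y\cdot1_{A\in\F})}{\E Y}\ge d-\frac{\E|Y-\E Y|}{\E Y}\ge d-\sqrt{\frac{2r}{\E Y}}\ge d-2\sqrt{r/n}.\qedhere
\]
\end{proof}

\textbf{Definition.}
Let $A$ be a $k$-subset of a cyclically ordered set. A \emph{block} of $A$ is a sequence of $m+1$ distinct consecutive elements whose first term is its only term in $A$. A \emph{reduction} of $A$ is a sequence $D_1,\dots,D_k$ in which each $D_i$ is a block in the cyclically ordered set that remains when $D_1,\dots,D_{i-1}$ have been deleted.

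\begin{lemma}\label{reduction}
If $n\ge(m+1)k$, then every $k$-subset $A$ of $\Z_n$ has a reduction, and any two reductions of $A$ consist of the same blocks.
\end{lemma}
\begin{proof}
When $j\ge1$ elements of $A$ remain, at least $mj$ other elements remain. Then some element of $A$ is followed by $m$ elements outside $A$, so another block can be deleted. This proves existence.

For uniqueness, note that two blocks in the same cyclic order that share an element are equal. Indeed, both start at the nearest element of $A$ at or before the common element. Fix a block $D$ of $A$ in $\Z_n$ and consider any reduction. The sequence $D$ stays a block until one of its elements is deleted, and its first term is deleted at some step. Hence $D$ occurs in the reduction. The earlier blocks are disjoint from $D$, so we still have a reduction if we move $D$ to the front. Now delete $D$ and use induction on $k$.
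\end{proof}

\begin{proposition}\label{permutation}
If $n\ge(m+1)k$, then there is a permutation $\sigma$ of the $k$-subsets of $\Z_n$ such that $A$ and $\sigma(A)$ are far for all $A$.
\end{proposition}
\begin{proof}
Let $D_1,\dots,D_k$ be a reduction of $A$ and let $Z$ be the set of the last terms of its blocks. By Lemma \ref{reduction}, $Z$ depends only on $A$. The same blocks, each read backwards, form a reduction of $Z$ for the opposite orientation of $\Z_n$. By the same lemma, $Z$ determines the blocks and thus $A$. Hence $\sigma(A):=Z-r$ defines a permutation.

Let $z$ be the last term of $D_i$, and let $a$ be the first element of $A$ that one meets when going backwards from $z$ in $\Z_n$. We claim that the block $D_j$ starting at $a$ lies in the arc from $a$ to $z$. This is clear if $j=i$. Otherwise $a$ lies between the first and the last term of $D_i$, so $j<i$. Then $z$ is still present when $D_j$ is deleted and does not belong to $D_j$, which proves the claim. So the arc from $a$ to $z$ has at least $m+1$ elements. It follows that $A$ misses $[z-2r,z]=N(\{z-r\})$.
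\end{proof}

\textbf{Proof of Theorem \ref{main1} (a).} If $\F$ is independent, then $\F$ and $\sigma(\F)$ are disjoint and have the same cardinality.\qed

\begin{remarks}\rm
\begin{enumerate}
\item The hypothesis of Proposition \ref{permutation} is necessary. Some vertex $A$ has $|N(A)|=\min\{n,mk\}$, and for $n<(m+1)k$ this vertex is isolated.
\item Deleting blocks is a standard way to prove the cycle lemma of Dvoretzky and Motzkin \cite{DM}. For $r=0$ the map $\sigma$ would be the cyclic parenthesis matching that Merino, M\"utze and Namrata \cite{MMN} use in Kneser graphs.
\end{enumerate}
\end{remarks}

\section{Examples}\label{examples}

We begin with the known example, the star.

\begin{lemma}\label{star}
For $n\ge m+1$ the star $\St_r(n,k)$ is an independent set of $\Gamma_r(n,k)$ of cardinality
\[
\binom nk-\binom{n-m}k-r\binom{n-m-1}{k-1}.
\]
\end{lemma}
\begin{proof}
Assume that two members $A$ and $B$ are far. Then both miss $[0,r]$. As $0\in N(A)\cap N(B)$, both meet $[-r,-1]$, which is a contradiction.

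For a $k$-subset $A$ outside the star let $v$ be the first element of $[0,r]$ that is not in $N(A)$. There are $\binom{n-m}k$ sets with $v=0$. A given $v\ge1$ occurs exactly when $A$ misses $[v-r,v+r]$ and contains $v-r-1$, and this holds for $\binom{n-m-1}{k-1}$ sets.
\end{proof}

For $r=1$ this cardinality is the right hand side of \eqref{small}. If $k/n\to p$, then the density of the star tends to $1-q^m(1+rp)$. For $r=1$ and $p=\frac14$ this is $\frac{121}{256}$, so the transition comes before the star has reached density $\frac12$.

The large independent sets come from a majority vote over many arcs. Majority constructions also appear in \cite{JT}. What matters here is that the arcs are long.

\begin{example}\label{examp}
Let $h\ge2$ be an integer and choose $t:=\lfloor n/(mh)\rfloor$ disjoint arcs of $\Z_n$ with $mh$ elements each. The \emph{core} of an arc is obtained by removing $r$ elements at both ends. For $A\subseteq\Z_n$ let $x(A)$ be the number of cores contained in $N(A)$, and let $y(A)$ be the number of cores disjoint from $A$. We denote by $\F_h(n,k)$ the set of all $k$-subsets $A$ with $x(A)>y(A)$.
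\end{example}

\begin{lemma}\label{isindependent}
The set $\F_h(n,k)$ is an independent set of $\Gamma_r(n,k)$.
\end{lemma}
\begin{proof}
If $A$ and $B$ are far, then $B$ misses every core contained in $N(A)$. Hence $x(A)\le y(B)$, and likewise $x(B)\le y(A)$. So $A$ and $B$ do not both lie in $\F_h(n,k)$.
\end{proof}

\begin{lemma}\label{size}
Suppose that $p:=k/n$ satisfies $\frac1{m+1}<p\le\frac1m$. Put $\delta:=p-\frac1{m+1}$ and $h:=\lceil1/\delta\rceil$. Then the density of $\F_h(n,k)$ is at least
\[
1-(n+1)\exp\left(-4^{-h}\lfloor n/(mh)\rfloor\right).
\]
\end{lemma}
\begin{proof}
Let $q^lu_l$ be the probability that a $p$-random subset of $[1,l]$ meets every set of $m$ consecutive elements of $[1,l]$. Then $u_l\ge1$ for $0\le l<m$. For $l\ge m$ we distinguish the $m$ possibilities for the smallest element and find
\[
u_l=\frac pq(u_{l-1}+\dots+u_{l-m}).
\]
Now $mp/q=1+(m+1)\delta/q\ge1+4\delta$, so induction gives $u_l\ge(1+4\delta)^{\lfloor l/m\rfloor}$. Since $4\delta\le1$ we have $1+4\delta\ge2^{4\delta}$, and thus $u_{mh}\ge16$.

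Let $A$ be a $p$-random subset of $\Z_n$. A given core is disjoint from $A$ with probability $w:=q^{mh-2r}$. It is contained in $N(A)$ with probability $w':=q^{mh}u_{mh}$. These two events exclude each other, as the core has at least $m$ elements. From $q^m\ge(1-\frac1m)^m\ge\frac14$ we obtain $w\ge4^{-h}$ and $w'\ge4w$. Different arcs behave independently, so the probability of $x(A)\le y(A)$ is at most
\[
\E\,2^{y(A)-x(A)}=(1+w-w'/2)^t\le(1-w)^t\le\exp(-4^{-h}t).
\]
The most likely value of $|A|$ is $k$, so this value has probability at least $1/(n+1)$. Conditioning on $|A|=k$ gives the statement.
\end{proof}

\textbf{Proof of Theorem \ref{main1} (b).} By Lemma \ref{monotone} (b) we may assume that $k=\lceil\frac n{m+1}+\frac{2n}{\ln n}\rceil$. For large $n$, Lemma \ref{size} applies with $h\le\frac12\ln n+1$. Then $4^{-h}\ge\frac14n^{-\ln2}$, and hence $4^{-h}\lfloor n/(mh)\rfloor\ge n^{1/4}$ for large $n$. So the density of the independent set $\F_h(n,k)$ tends to one.\qed

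\section{The cycle method}\label{cyclic}

In this section we prove Theorem \ref{main2}. Lemma \ref{cut} reduces it to the following statement about paths.

\begin{proposition}\label{biased}
Let $0<p\le\frac1{m+1}$ and let $\G$ be a close family of subsets of $[1,n]$. Then a $p$-random subset of $[1,n]$ belongs to $\G$ with probability at most $\beta_r(p)$.
\end{proposition}

We fix $p$ as in the proposition and put
\[
\lambda:=\frac{1-(m+1)p}{q^{r+1}},\qquad\rho:=1-\lambda.
\]
Since $q^{r+1}\ge1-(r+1)p$, we have $0\le\lambda<1$. Also $\beta_r(p)=\rho/(1+\rho)$. By a \emph{law} we mean the generating function of a probability distribution on the non-negative integers. A sum of independent random variables has as its law the product of their laws. We need the functions
\[
R:=\frac{q^mx^{r+1}}{1-px\sum_{i=0}^{m-1}(qx)^i}\qquad\text{and}\qquad G:=\frac{px^{r+1}}{1-qx}.
\]

We split a set of integers into \emph{clusters} by cutting wherever two successive elements differ by more than $m$. The \emph{hull} of a cluster with first element $a$ and last element $a'$ is $[a,a'+r]$. The hulls of a set $A$ are disjoint and their union contains $A+[0,r]$.

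\begin{lemma}\label{hulls}
Let $A$ consist of an integer $a_0$ and a $p$-random set of larger integers. Then the lengths of the hulls of $A$ and of the gaps between successive hulls are independent. They have the laws $R$ and $G$, respectively.
\end{lemma}
\begin{proof}
The differences of successive elements of $A$ are independent and take the value $d\ge1$ with probability $pq^{d-1}$. A difference exceeds $m$ with probability $q^m$. The length of a hull is $r+1$ plus the sum of the differences inside its cluster, so its law is
\[
x^{r+1}q^m\sum_{j\ge0}\Big(\sum_{d=1}^mpq^{d-1}x^d\Big)^j=R.
\]
A difference $d>m$ leaves a gap of length $d-r-1=(r+1)+(d-m-1)$. Given $d>m$, the number $d-m-1$ has the law $p/(1-qx)$, independently of the other differences.
\end{proof}

The next lemma says that a gap can be divided into a short interval and a geometric number of intervals that are distributed like hulls.

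\begin{lemma}\label{factor}
There are laws $S$ and $T$ with
\begin{align}\label{identities}
G=ST\qquad\text{and}\qquad\lambda RT=T-\rho R.
\end{align}
The law $T$ has finite mean and constant term zero.
\end{lemma}
\begin{proof}
Put $T:=\rho R/(1-\lambda R)$ and $S:=(G/R-\lambda G)/\rho$. Then \eqref{identities} holds, and $T=\rho\sum_{j\ge0}\lambda^jR^{j+1}$ is a law with the stated properties. The coefficient of $x^j$ in $G/R$ is
\[
pq^{j-m-1}(q-p\min\{j,m\})\ \ge\ pq^{j-m-1}(1-(m+1)p)\ \ge\ 0,
\]
with equality in the first step for $j\ge m$. The coefficient of $x^j$ in $\lambda G$ is the middle term for $j>r$ and is zero for $j\le r$. Hence $S$ is a polynomial with non-negative coefficients, and $S(1)=(1-\lambda)/\rho=1$.
\end{proof}

\textbf{Proof of Proposition \ref{biased}.}
Let $\mu$ be the probability in question. For $Y\subseteq\Z$ put $f(Y):=1$ if $A+[0,r]\subseteq Y$ for some $A\in\G$, and $f(Y):=0$ otherwise. Then $f$ is increasing and depends only on $Y\cap[1,n+r]$. Since $\G$ is close, $f$ never takes the value $1$ on two disjoint sets.

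\underline{Part 1}. We construct the cyclic order. Let $L$ be a large integer and let $U$ be the law of the uniform distribution on $[1,L]$. In this proof $o(1)$ refers to $L\to\infty$. Divide the integers from $-2L$ onwards into consecutive intervals
\[
I_1,\ J_1,\ H_1,\ I_2,\ J_2,\ H_2,\ \dots
\]
with independent lengths. The law of the length is $U$ for $I_1$, $S$ for the other $I_j$, $T$ for the $J_j$, and $R$ for the $H_j$. Put $I:=\bigcup_jI_j$ and $X:=\bigcup_jH_j$, and let $\varphi:=\E f(X)$.

The gaps between the intervals $H_j$ have the law $ST=G$. So, given its first element $a_0$, the set $X$ is distributed like the union of the hulls in Lemma \ref{hulls}. With probability $1-o(1)$ we have $a_0\le0$, and then the set $A$ of that lemma meets $[1,n]$ in a $p$-random subset. Therefore
\begin{align}\label{phimu}
\varphi\ge\mu-o(1).
\end{align}

For $j\ge1$ define
\[
P_j:=I\cup\bigcup_{i<j}H_i\cup\bigcup_{i\ge j}J_i\qquad\text{and}\qquad Q_j:=P_j\setminus J_j=P_{j+1}\setminus H_j.
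\]
Put $M:=2L+n+r+3$. The $J_j$ and $H_j$ are not empty, so all intervals with index at least $M-1$ lie to the right of $n+r$ and are irrelevant for $f$. Apart from such intervals, $X$ and the members of the flags $Q_j\subseteq P_j$ are arcs of the cyclic order
\[
(I,H_1,H_2,\dots,H_M,J_1,J_2,\dots,J_M).
\]
We claim that
\begin{align}\label{onecycle}
f(X)\le\sum_{j=1}^{M-1}\big(f(P_{j+1})-f(Q_j)\big).
\end{align}
All summands are non-negative, so we may assume that $f(X)=1$. Then $f(P_M)=1$, and $f(P_1)=0$ because $P_1$ misses $X$. So there is an index $j<M$ with $f(P_j)=0$ and $f(P_{j+1})=1$. As $Q_j\subseteq P_j$, the summand with this index is $1$.

\underline{Part 2}. We take expectations in \eqref{onecycle}. Given laws $F_1,F_2,\dots$, lay down consecutive intervals from $-2L$ onwards with independent lengths having these laws. Let $\langle F_1,F_2,\dots\rangle$ be the expected value of $f$ on the union of the first, third, fifth, \dots\ interval. This expression respects linear relations among laws in any one entry. We use the two words
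\[
\mathbf u_j:=U,\underbrace{T,RS,\ \dots,\ T,RS}_{j-1\text{ pairs}}\qquad\text{and}\qquad\mathbf v:=ST,R,ST,R,\dots
\]
Reading the sets $Q_j$ and $P_{j+1}$ from left to right, we see that
\[
\E f(Q_j)=\langle\mathbf u_j,RT,\mathbf v\rangle\qquad\text{and}\qquad\E f(P_{j+1})=\langle\mathbf u_j,T,RST,R,\mathbf v\rangle.
\]
Put $d_j:=\langle\mathbf u_j,T,\mathbf v\rangle$ and $e_j:=\langle\mathbf u_j,R,\mathbf v\rangle$. By \eqref{identities} we have $\lambda RT=T-\rho R$ and $\lambda RST=ST-\rho RS$. Hence
\[
\lambda\E f(Q_j)=d_j-\rho e_j\qquad\text{and}\qquad\lambda\E f(P_{j+1})=d_j-\rho e_{j+1}.
\]
So the sum telescopes, and \eqref{onecycle} yields
\begin{align}\label{telescope}
\lambda\varphi\le\rho(e_1-e_M).
\end{align}

The words for $e_M$ and for $\E f(P_M)$ agree in their first $2M-2$ entries, and the corresponding intervals already reach beyond $n+r$. Thus $e_M=\E f(P_M)\ge\varphi$. Next, $e_1=\langle U,R,\mathbf v\rangle$ and $\E f(P_1)=\langle UT,R,\mathbf v\rangle$. The distributions with laws $U$ and $UT$ have total variation distance at most $T'(1)/L$. Since $P_1$ and $X$ are disjoint, it follows that
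\[
e_1\le\E f(P_1)+o(1)\le1-\varphi+o(1).
\]
Now \eqref{telescope} gives $\lambda\varphi\le\rho(1-2\varphi)+o(1)$, that is $(1+\rho)\varphi\le\rho+o(1)$. Using \eqref{phimu} and letting $L\to\infty$, we obtain $\mu\le\rho/(1+\rho)=\beta_r(p)$.\qed

\textbf{Proof of Theorem \ref{main2}.}
Put $d:=\alpha_r(n,k)/\binom nk$ and $p:=k/n+n^{-1/3}$. The function $\beta_r$ is uniformly continuous and $\beta_r(\frac1{m+1})=\frac12$. If $p>\frac1{m+1}$, the statement therefore follows from Theorem \ref{main1} (a).

Otherwise take the close family of Lemma \ref{cut}, and let $\G$ consist of all subsets of $[1,n-r]$ that contain one of its members. Then $\G$ is close. By Lemma \ref{monotone} (a) it has density at least $d-2\sqrt{r/n}$ among the $l$-subsets for every $l\ge k$. By Chebyshev's inequality, a $p$-random subset of $[1,n-r]$ has at least $k$ elements with probability $1-O(n^{-1/3})$. Proposition \ref{biased} now shows that $d\le\beta_r(p)+o(1)=\beta_r(k/n)+o(1)$.\qed

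\begin{remark}\rm
For $0<p\le\frac14$ we have $(1+2p^2)(2-2p^2+p^3)\ge2+2p^2$ and $1.06(2+2p^2)>2+p$. This gives the estimate $\beta_1(p)<1.06(2p-2p^3+p^4)$ from the introduction.
\end{remark}

\section{Independent sets near a star}\label{local}

In this section we prove Theorem \ref{main3}. Besides Proposition \ref{permutation} we use the following case of the Kruskal-Katona theorem \cite{Kruskal,KatonaShadow}. For integers $x\ge s\ge t\ge0$, the members of a family of at least $\binom xs$ sets of size $s$ have at least $\binom xt$ subsets of size $t$ in total. We first show that a small set of vertices has many neighbors.

\begin{lemma}\label{expansion}
Let $1\le j\le k\le l\le n/(m+1)$ be integers, and let $\mathcal E$ be a family of $k$-subsets of $\Z_n$ with
\[
\binom{n-j}{k-j}\le|\mathcal E|\le\binom{n-j+1}{k-j+1}.
\]
Let $\mathcal B$ consist of the $(k-1)$-subsets that are far from some member of $\mathcal E$. Then
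\[
|\mathcal B|\ge\frac{k(l-k)}{n^2}\left(\frac lk\right)^{j-1}|\mathcal E|.
\]
\end{lemma}
\begin{proof}
Let $\mathcal U$ consist of the $l$-subsets that contain a member of $\mathcal E$. The Kruskal-Katona theorem, applied to the complements, gives $|\mathcal U|\ge\binom{n-j}{l-j}$. Let $\sigma$ be the permutation of the $l$-subsets from Proposition \ref{permutation}. Every $(k-1)$-subset of a member of $\sigma(\mathcal U)$ lies in $\mathcal B$. By Lemma \ref{monotone} (a), the density of $\mathcal B$ is at least that of $\mathcal U$. Therefore
\[
\frac{|\mathcal B|}{|\mathcal E|}\ge\frac{\binom n{k-1}\binom{n-j}{l-j}}{\binom nl\binom{n-j+1}{k-j+1}}
=\frac k{n-k+1}\cdot\frac{l-j+1}{n-j+1}\prod_{i=0}^{j-2}\frac{l-i}{k-i}.
\]
The statement follows, since $l-j+1\ge l-k$ and each factor of the product is at least $l/k$.
\end{proof}

\textbf{Proof of Theorem \ref{main3}.}
Choose a positive integer $J$ with $\frac12\varepsilon^2(1+\varepsilon)^J>r+1$ and put $\eta:=2^{-m-1}\varepsilon^J$. Write $\St:=\St_r(n,k)$. For every $A\in\F\setminus\St$ some element of $[0,r]$ is not in $N(A)$. Hence there is $v\in[0,r]$ such that $\mathcal E:=\{A\in\F\mid v\notin N(A)\}$ satisfies
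\[
0<\frac{|\F\setminus\St|}{r+1}\le|\mathcal E|\le\eta\binom nk.
\]
The members of $\mathcal E$ miss $[v-r,v+r]$. Delete this arc and regard the remaining $n':=n-m$ elements as a cycle $\Z_{n'}$. Distances do not increase, so sets that are far in $\Z_{n'}$ are also far in $\Z_n$.

Let $j\ge0$ be minimal with $|\mathcal E|\ge\binom{n'-j}{k-j}$. Then $j\le k$, as $\mathcal E$ is not empty. For large $n$ we have
\[
\binom{n'-J}{k-J}\Big/\binom nk=\left(1-\frac kn\right)^m\left(\frac kn\right)^J+o(1)>\eta,
\]
and thus $j>J$. Also $l:=\lfloor n'/(m+1)\rfloor\ge k+\varepsilon n/2\ge(1+\varepsilon)k$ for large $n$. Lemma \ref{expansion}, applied in $\Z_{n'}$, gives a family $\mathcal B$ with
\[
|\mathcal B|\ge\tfrac12\varepsilon^2(1+\varepsilon)^J|\mathcal E|>(r+1)|\mathcal E|\ge|\F\setminus\St|.
\]
For $B\in\mathcal B$ the $k$-subset $B\cup\{v\}$ lies in $\St$. It does not lie in $\F$, because it is far from a member of $\mathcal E$. Hence $|\St\setminus\F|\ge|\mathcal B|>|\F\setminus\St|$.\qed

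\section{Open problems}\label{open}

Problem 1: Is $\St_r(n,k)$ a largest independent set of $\Gamma_r(n,k)$ whenever $n\ge(2r+2)k$? For $r=1$ this would prove the rest of the conjecture in \cite{BFRT}. In the range of Theorem \ref{main3} and for large $n$, it is enough to show that some largest independent set has only $o(\binom nk)$ members outside a star.

Problem 2: Theorem \ref{main1} confines the transition to an interval of length $2n/\ln n$ for $k$. Is $n/\ln n$ the correct order of the smallest excess $k-n/(2r+2)$ for which the independent sets can contain almost all vertices?

Problem 3: Locate the transition for $G$-intersecting families when $G$ is the Cartesian product of two long cycles. Example \ref{examp} has an analogue with boxes in place of arcs, but we know no analogue of Proposition \ref{permutation}.

\end{document}
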